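\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathscr B}
\newcommand{\G}{\overline{\mathscr G}}
\newcommand{\Cc}{\mathscr C}
\newcommand{\eps}{\varepsilon}

\title{A sharp Giesy--James theorem, and the number of closed ideals of operators on the $p^{\text{th}}$ James space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Bird, Jameson and Laustsen showed that $c_0$ is finitely representable in the James space $J_p$ for $1<p<\infty$, and deduced that there are at least six closed ideals of operators on $J_p$. We prove that there are exactly $2^{\mathfrak c}$. Each of the two gaps in their chain of ideals contains that many, and the same count holds for the operators on $(\bigoplus_n\ell_\infty^n)_{\ell_p}$. We also find the optimal order of the dimension in the Giesy--James theorem, and extend that theorem from $\ell_\infty^n$ to complemented copies of the stopping-time spaces. This gives a new complemented subspace of $J_p$.\\[2mm]
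\emph{Mathematics Subject Classification:} Primary 47L20, 46B45; Secondary 46B07, 46B09, 46H10.\\[2mm]
\emph{Key words and phrases:} James space, closed operator ideal, stopping-time space.
\end{abstract}

\section{Introduction}

Fix $p\in(1,\infty)$, with conjugate exponent $q$, and let the scalar field $\K$ be real or complex. For a function $f$ and an interval $I$ with end points $a\le b$, put $\Delta_If=f(b)-f(a)$. The \emph{$p$-variation} of $f$ is
\[
\|f\|=\sup\Bigl(\sum_{I\in\mathscr P}|\Delta_If|^p\Bigr)^{1/p},
\]
where $\mathscr P$ ranges over the finite families of non-overlapping intervals with end points in the domain of $f$. The James space $J_p$ consists of the null sequences, indexed by $\N_0$, for which this norm is finite. Its unit vectors $(e_n)$ form a monotone basis. We write $J_p^{(N)}=\operatorname{span}\{e_0,\dots,e_N\}$.

Giesy and James \cite{gj} for $p=2$, and Bird, Jameson and Laustsen \cite{bjl} for every $p$, proved that $J_p$ contains almost isometric copies of each $\ell_\infty^n$. To state our strengthening, let $d\in\{1,2\}$, and order the words of lengths $1,\dots,n$ in the alphabet $\{1,\dots,d\}$ by extension. Let $S_n^d$ be the space of scalar families $a=(a_v)$ indexed by these words, with the norm
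\[
\|a\|=\max\Bigl\{\Bigl(\sum_{v\in A}|a_v|^p\Bigr)^{1/p}:A\text{ is an antichain}\Bigr\}.
\]
Thus $S_n^1=\ell_\infty^n$, while the spaces $S_n^2$ are finite sections of the $\ell_p$-version of Rosenthal's stopping-time space (see \cite{bo,kle}).

\begin{theorem}\label{thm1}
Let $\eps>0$ and $D\ge1$.
\begin{enumerate}
\item[\rm(i)] For $n\in\N$ and $d\in\{1,2\}$, there are $N\in\N$ and operators $U\colon S_n^d\to J_p^{(N)}$ and $V\colon J_p\to S_n^d$ such that $VU=I$, $\|U\|\le1+\eps$ and $\|V\|\le1$. For $d=1$, one can take $N\le C(p,\eps)^n$.
\item[\rm(ii)] If $J_p^{(N)}$ has a subspace $D$-isomorphic to $\ell_\infty^n$, then $n\le C(p,D)\log(N+2)$.
\end{enumerate}
\end{theorem}

For any fixed distortion greater than $1$, the largest copy of $\ell_\infty^n$ in $J_p^{(N)}$ therefore has dimension of order $\log N$.

We turn to operator ideals. Consider the reflexive spaces
\[
G_p=\Bigl(\bigoplus_n\ell_\infty^n\Bigr)_p,\qquad
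H_p=\Bigl(\bigoplus_nS_n^2\Bigr)_p,\qquad
J_p^{(\infty)}=\Bigl(\bigoplus_nJ_p^{(n)}\Bigr)_p .
\]
In all three cases each summand is $1$-complemented in the next. Hence any countable $\ell_p$-sum of the summands, repetitions allowed, is isometric to a $1$-complemented subspace of the whole space. Write $Y\prec X$ if $Y$ is isomorphic to a complemented subspace of $X$. Then
\begin{equation}\label{chain}
\ell_p\prec G_p\prec H_p\prec J_p^{(\infty)}\prec J_p .
\end{equation}
The first two relations come from coordinate projections and the third from Theorem~\ref{thm1}. The last is due to Edelstein and Mityagin \cite{em}; see \cite[Lemma~3.2(iii)]{bjl}.

If $Y\oplus Y\prec Y$, the operators on $X$ which factor through $Y$ form an ideal of the algebra $\B(X)$ of bounded operators. We denote its closure by $\G_Y(X)$. Let $\mathscr K$ and $\mathscr W$ denote the compact and weakly compact operators. Building on \cite{em,lw}, Laustsen \cite{lau1,lau2} showed that $\mathscr W(J_p)=\G_{J_p^{(\infty)}}(J_p)$, and that every closed ideal of $\B(J_p)$ other than $\{0\}$, $\mathscr K(J_p)$ and $\B(J_p)$ lies between $\G_{\ell_p}(J_p)$ and $\mathscr W(J_p)$. The ideal $\G_{G_p}(J_p)$ was added in \cite{bjl}, bringing the total to six, and we know of no larger count in the literature. Kania and Laustsen \cite{kl} later proved that $\B(G_p)$ has a unique maximal ideal.

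Meanwhile, Johnson and Schechtman \cite{js} found $2^{\mathfrak c}$ closed ideals of operators on $L_p$ for $p\ne2$, where $\mathfrak c$ is the cardinality of $\R$. Freeman, Schlumprecht and Zs\'ak \cite{fsz} did the same for direct sums of two classical sequence spaces. On $J_p$, in contrast to those spaces, every strictly singular operator is compact. Nevertheless the count is the same.

\begin{theorem}\label{thm2}
In the lattice of closed ideals of $\B(J_p)$, each of the three intervals between consecutive members of the chain
\[
\G_{\ell_p}(J_p)\subsetneq\G_{G_p}(J_p)\subsetneq\G_{H_p}(J_p)\subsetneq\mathscr W(J_p)
\]
contains an order-isomorphic copy of the power set of $\R$.

Consequently $\B(J_p)$ has exactly $2^{\mathfrak c}$ closed ideals. The algebras $\B(G_p)$ and $\B(G_p^*)$ also have exactly $2^{\mathfrak c}$ closed ideals.
\end{theorem}

In particular, no two of the five spaces in \eqref{chain} are isomorphic.

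Below, $(\eps_k)$ denotes independent random signs. We use Khintchine's inequalities freely, the lower one in the form $(\sum|a_k|^2)^{1/2}\le2\E|\sum\eps_ka_k|$.

\section{Proof of Theorem~\ref{thm1}}

As in \cite{gj,bjl}, we superimpose zigzag functions of very different frequencies. To produce a tree, we interlace the supports of the zigzags.

\begin{proof}[Proof of part {\rm(i)}]
Let $r$ be a large even integer and $b=r^4$. Let $\mathscr Q_k$ be the division of $[0,1]$ into $b^k$ equal intervals. We give each $Q\in\mathscr Q_k$ a label $v(Q)$, which is a word of length $k$, starting with the empty word for $[0,1]$. If $Q$ has label $v$, group its $b$ subintervals into $r^3$ consecutive \emph{runs} of $r$ intervals each, and give the runs the labels $v1,\dots,vd$ cyclically. The intervals labelled $v$ have total length $d^{-|v|}$. Intervals with incomparable labels do not overlap.

Let $h_Q$ be the symmetric tent function on $Q$ of height $(|Q|/2)^{1/p}$. If $Q=[s,t]$ has midpoint $m$, put
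\[
c_Q(f)=(|Q|/2)^{-1/p}\bigl(f(m)-\tfrac12f(s)-\tfrac12f(t)\bigr).
\]
Since $b$ is even, the $c_Q$ are biorthogonal to the $h_Q$. Let $N=2b^n$, and identify the index $j\in\{0,\dots,N\}$ with the point $j/N$. Define
\[
Ua=\sum_{k=1}^nf_k,\quad\text{where}\quad f_k=d^{k/p}\sum_{Q\in\mathscr Q_k}a_{v(Q)}h_Q,
\qquad
(Vx)_v=d^{|v|/q}\sum_{v(Q)=v}|Q|c_Q(x).
\]
Then $VU=I$. H\"older's inequality gives
\[
|(Vx)_v|^p\le\sum_{v(Q)=v}|Q||c_Q(x)|^p,\qquad
|Q||c_Q(x)|^p\le|x(m)-x(s)|^p+|x(t)-x(m)|^p .
\]
Summing over an antichain, we obtain $\|V\|\le1$.

To estimate $U$, let $\|a\|\le1$. The function $f_k$ is bounded by $d^{n/p}b^{-k/p}$ and has Lipschitz constant at most $2d^{n/p}b^{k/q}$, so
\[
|\Delta_If_k|\le2d^{n/p}|I|^{1/p}\min\{(b^k|I|)^{-1/p},(b^k|I|)^{1/q}\}.
\]
Define the integer $k(I)$ by $b^{-1/2}<b^{k(I)}|I|\le b^{1/2}$, and put $f_k=0$ for $k\notin\{1,\dots,n\}$. For each non-overlapping family $\mathscr P$ in $[0,1]$, we get
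\begin{equation}\label{scales}
\Bigl(\sum_{I\in\mathscr P}|\Delta_IUa|^p\Bigr)^{1/p}
\le\Bigl(\sum_{I\in\mathscr P}|\Delta_If_{k(I)}|^p\Bigr)^{1/p}+d^{n/p}\eta_r,
\end{equation}
where $\eta_r=2\sum_{j\ge1}(b^{(1/2-j)/p}+b^{(1/2-j)/q})\to0$ as $r\to\infty$. Moreover,
\begin{equation}\label{zigzag}
\Bigl|\Delta_I\sum_{Q\in\mathscr Q_k}h_Q\Bigr|^p\le|I|.
\end{equation}
This follows from the slope of the tents if $|I|\le b^{-k}/2$, and from their height otherwise. For $d=1$, we conclude that $\|U\|\le1+\eta_r$. Thus $r$ can be chosen independently of $n$, as required.

Now let $d=2$. For each word $v$, including the empty one, let $\beta_v$ be the $p^{\text{th}}$ power of the norm of the restriction of $a$ to $v$ and its extensions. Since $\beta_v\ge\beta_{v1}+\beta_{v2}$, we can choose inductively numbers $w_v\ge\beta_v$ with $w_\emptyset=1$ and $w_v=w_{v1}+w_{v2}$. Let $\mu_k$ be the probability measure with density $2^kw_{v(Q)}$ on each $Q\in\mathscr Q_k$. These densities are at most $2^n$. For $k<n$, the measures $\mu_k$ and $\mu_n$ agree on each of the consecutive intervals of length $2rb^{-k-1}$ which tile $[0,1]$. Hence, if $k=k(I)\in\{1,\dots,n\}$, then
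\[
\mu_k(I)\le\mu_n(I)+2^{n+2}rb^{-k-1}\le\mu_n(I)+2^{n+2}|I|/r .
\]
If $I$ lies in a single run of members of $\mathscr Q_k$, then $|\Delta_If_k|^p\le\mu_k(I)$ by \eqref{zigzag}. For each $k$, at most $b^k/r$ members of $\mathscr P$ fail to lie in a single such run, and they satisfy $|\Delta_If_k|^p\le2^{n+p}b^{-k}$. Therefore
\[
\sum_{I\in\mathscr P}|\Delta_If_{k(I)}|^p\le1+(2^{n+2}+n2^{n+p})/r .
\]
By \eqref{scales}, $\|U\|\le1+\eps$ for large $r$.
\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
Take $x_1,\dots,x_n\in J_p^{(N)}$ with $\|x_i\|\ge1$ and $\|\sum\pm x_i\|\le D$ for all signs. The function
\[
\omega(k)=D^{-p}\,\E\Bigl\|\Bigl(\sum_i\eps_ix_i\Bigr)\Big|_{\{0,\dots,k\}}\Bigr\|^p
\]
is increasing, with values in $[0,1]$. Put $w(I)=\Delta_I\omega$. The $p^{\text{th}}$ power of the $p$-variation is superadditive, so Khintchine's inequality gives
\begin{equation}\label{control}
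\Bigl(\sum_i|\Delta_Ix_i|^2\Bigr)^{1/2}\le2Dw(I)^{1/p}.
\end{equation}
For each $i$, choose at most $N+1$ non-overlapping intervals with $\sum_I|\Delta_Ix_i|^p\ge1$. Discard those with $|\Delta_Ix_i|^p\le w(I)/4$, and those with $w(I)\le1/M$, where $M=4(2D)^p(N+1)$. Each operation reduces the sum by at most $1/4$. By \eqref{control}, the remaining family $\mathscr P_i$ satisfies
\begin{equation}\label{mass}
\sum_{I\in\mathscr P_i}w(I)\ge\tfrac12(2D)^{-p}.
\end{equation}

Fix $h\in\{1,\frac12,\frac14,\dots\}$, and consider the pairs $(i,I)$ with $I\in\mathscr P_i$ and $h/2<w(I)\le h$. They satisfy $|\Delta_Ix_i|\ge h^{1/p}/8$. Put $\theta=(64D)^{-p}$, and classify these pairs by the integer parts of $\omega/(\theta h)$ at the two end points of $I$. There are at most $6/(\theta^2h)$ classes.

Let $I_0$ be an interval which occurs in a given class. For each $(i,I)$ in that class, \eqref{control} gives
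\[
|\Delta_{I_0}x_i|\ge|\Delta_Ix_i|-4D(\theta h)^{1/p}\ge h^{1/p}/16 .
\]
By \eqref{control} again, at most $(32D)^2$ indices $i$ occur in the class. Each occurs only once, because the members of $\mathscr P_i$ do not overlap and $\theta<1/2$. Thus the sum of $w(I)$ over all pairs belonging to $h$ is at most $6(32D)^2\theta^{-2}$. At most $1+\log_2M$ values of $h$ occur, so summing \eqref{mass} over $i$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm2}: the first two intervals}

We first reduce the theorem to the construction of suitable sequences of operators. The passage from diagonal operators to ideals by way of an almost disjoint family follows \cite{js,fsz}.

\begin{definition}\label{indep}
Let $T_m\colon F_m\to E_m$ $(m\in\N)$ be contractions, and put $F=(\bigoplus F_m)_p$ and $E=(\bigoplus E_m)_p$. For $M\subseteq\N$, let $T_M\colon F\to E$ be the diagonal operator with entries $T_m$ for $m\in M$ and $0$ elsewhere. We call $(T_m)$ \emph{independent over} a Banach space $Z$ if, for each $K\in\N$ and all sufficiently large $m$,
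\begin{equation}\label{far}
\Bigl\|T_m-B_0A_0-\sum_{j=1}^KB_jT_{\N\setminus\{m\}}A_j\Bigr\|\ge\frac14
\end{equation}
for all operators $A_0\colon F_m\to Z$, $B_0\colon Z\to E_m$, $A_j\colon F_m\to F$ and $B_j\colon E\to E_m$ of norm at most $K$.
\end{definition}

\begin{lemma}\label{criterion}
Suppose that $Z\prec Y\prec X$, $Z\oplus Z\prec Z$ and $Y\oplus Y\prec Y$. If $(T_m)$ is independent over $Z$ and $E,F\prec Y$, then the power set of $\R$ is order-isomorphic to a family of closed ideals between $\G_Z(X)$ and $\G_Y(X)$.
\end{lemma}

\begin{proof}
Choose infinite sets $M_t\subseteq\N$ $(t\in\R)$ with pairwise finite intersections. Let $\iota_E,\iota_F$ be embeddings of $E,F$ into $X$ with left inverses $\pi_E,\pi_F$, and put $\widetilde T_t=\iota_ET_{M_t}\pi_F$. For $\Gamma\subseteq\R$, let $\mathscr I_\Gamma$ be the closed ideal generated by $\G_Z(X)$ and $\{\widetilde T_t:t\in\Gamma\}$. It is contained in $\G_Y(X)$.

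It suffices to show that $\widetilde T_t\notin\mathscr I_\Gamma$ for $t\notin\Gamma$. Otherwise, composing an approximation to $\widetilde T_t$ with $\pi_E$ and $\iota_F$, we obtain
\[
\Bigl\|T_{M_t}-B_0A_0-\sum_{j=1}^kB_jT_{M_{t_j}}A_j\Bigr\|<\frac14,
\]
where $t_1,\dots,t_k\in\Gamma$ and $B_0A_0$ is a factorization through $Z$. There are infinitely many $m\in M_t\setminus\bigcup_jM_{t_j}$. For such $m$, each $T_{M_{t_j}}$ is the product of $T_{\N\setminus\{m\}}$ and a coordinate projection. Compressing to $F_m$ and $E_m$, we contradict \eqref{far}.
\end{proof}

Put $Z_1=\ell_p$, $Z_2=G_p$ and $Z_3=H_p$. The first two intervals in Theorem~\ref{thm2} are covered by Lemma~\ref{criterion} and the following result.

\begin{proposition}\label{lower}
For $d\in\{1,2\}$, there is a sequence $(T_m)$, independent over $Z_d$, with $E,F\prec Z_{d+1}$.
\end{proposition}

Its proof needs two lemmas. Let $(v_1,\dots,v_n)$ be a uniformly chosen random branch of the tree underlying $S_n^d$, so that $|v_k|=k$. Define
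\[
\tau(D)=\frac1n\,\E\sum_{k=1}^n\langle De_{v_k},e_{v_k}^*\rangle\qquad(D\in\B(S_n^d)).
\]
Take the signs $\eps_k$ independent of the branch. Since $\|\sum_k\eps_ke_{v_k}\|=1$, any operators $A\colon S_n^d\to X$ and $B\colon X\to S_n^d$ satisfy
\begin{equation}\label{trace}
|\tau(BA)|\le\frac{\|A\|}n\,\E\Bigl\|\sum_{k=1}^n\eps_kB^*e_{v_k}^*\Bigr\|.
\end{equation}
Put $\alpha=1/\max\{p,2\}$. In this section, $C$ denotes constants depending only on $p$. As $\ell_q$ has type $\min\{q,2\}$,
\begin{equation}\label{type}
\E\Bigl\|\sum_{k=1}^n\eps_ky_k\Bigr\|_q\le Cn^{1-\alpha}\max_k\|y_k\|_q\qquad(y_1,\dots,y_n\in\ell_q).
\end{equation}

\begin{lemma}\label{decouple}
For $A\colon S_n^d\to Z_d$ and $B\colon Z_d\to S_n^d$, we have $|\tau(BA)|\le Cn^{-\alpha}\|A\|\|B\|$.
\end{lemma}

\begin{proof}
For $d=1$, combine \eqref{trace} and \eqref{type}. For $d=2$, suppose that $\|B\|\le1$, and put $y_v=B^*e_v^*\in(\bigoplus_i\ell_1^i)_q$. Let $v_k'$ be obtained by changing the last letter of $v_k$. Then $\{v_1',\dots,v_n'\}$ is an antichain, so $\|\sum_k\pm y_{v_k'}\|\le n^{1/q}$. Khintchine's inequality, applied in each coordinate, gives
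\begin{equation}\label{siblings}
\Bigl\|\Bigl(\sum_k|y_{v_k'}|^2\Bigr)^{1/2}\Bigr\|\le2n^{1/q}.
\end{equation}
We transfer this estimate to the branch. This is an instance of the known decoupling inequality for tangent sequences (see \cite{cv}), and we include a proof of the case that we need. Let $\mathscr F_k$ be the $\sigma$-algebra generated by $v_k$, with $\mathscr F_0$ trivial.

\smallskip
\emph{Step 1.} Let $(\zeta_k)$ and $(\zeta_k')$ be finite, non-negative, adapted sequences such that $\zeta_k$ and $\zeta_k'$ have the same conditional distribution given $\mathscr F_{k-1}$. Given $\lambda>0$, let $\kappa$ be the first $k$ with $\sum_{l\le k}\zeta_l'\ge\lambda$, or $\infty$ if there is none. Since $\{k\le\kappa\}\in\mathscr F_{k-1}$,
\begin{align*}
\E\min\Bigl\{\sum\zeta_k,\lambda\Bigr\}
&\le\E\sum_{k\le\kappa}\min\{\zeta_k,\lambda\}+\lambda\mathbb P(\kappa<\infty)\\
&=\E\sum_{k\le\kappa}\min\{\zeta_k',\lambda\}+\lambda\mathbb P(\kappa<\infty)
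\le3\E\min\Bigl\{\sum\zeta_k',\lambda\Bigr\}.
\end{align*}
Integration against $\lambda^{-3/2}d\lambda$ yields $\E(\sum\zeta_k)^{1/2}\le3\E(\sum\zeta_k')^{1/2}$.

\smallskip
\emph{Step 2.} Fix $i$, and let $u_k,u_k'\in\ell_1^i$ be the $i^{\text{th}}$ components of $y_{v_k},y_{v_k'}$. Put
\[
Y_k=\Bigl\|\Bigl(\sum_{l\le k}|u_l|^2\Bigr)^{1/2}\Bigr\|_1,\qquad
W=\Bigl(\sum_l\|u_l\|_1^q\Bigr)^{1/q}+3\Bigl\|\Bigl(\sum_l|u_l'|^2\Bigr)^{1/2}\Bigr\|_1 .
\]
We have $Y_n-Y_{k-1}\le\|u_k\|_1+\|(\sum_{l>k}|u_l|^2)^{1/2}\|_1$. Step~1, applied in each coordinate conditionally on $\mathscr F_k$, therefore gives $\E(Y_n-Y_{k-1}\mid\mathscr F_k)\le\E(W\mid\mathscr F_k)$. Following Garsia's argument, we sum by parts:
\[
\E Y_n^q\le q\E\sum_kY_k^{q-1}(Y_k-Y_{k-1})
=q\E\sum_k(Y_k^{q-1}-Y_{k-1}^{q-1})(Y_n-Y_{k-1})\le q\E(Y_n^{q-1}W).
\]
Hence $\E Y_n^q\le q^q\E W^q$. The inequalities of Minkowski and Khintchine also give $\E\|\sum_k\eps_ku_k\|_1^q\le C\E Y_n^q$.

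Summing over $i$ and using \eqref{siblings} and $\|y_v\|\le1$, we find that $\E\|\sum_k\eps_ky_{v_k}\|^q\le Cn$. Thus $|\tau(BA)|\le Cn^{-1/p}\|A\|$ by \eqref{trace}.
\end{proof}

Next we need a version for trees of Rosenthal's inequality \cite{ros}. Let $0<\delta<1$, and let $\xi_v$, one for each word, be independent $\{0,1\}$-valued variables of mean $\delta$ on a finite probability space $\Omega$. Write $\xi y=(\xi_vy_v)$, and let $\|y\|_q$ be the $\ell_q$-norm of the coordinates of $y$.

\begin{lemma}\label{rosenthal}
For $y\in(S_n^d)^*$, we have $(\E\|\xi y\|^q)^{1/q}\le2\delta^{1/q}\|y\|_q+2^q\delta\|y\|$.
\end{lemma}

\begin{proof}
The space $(S_n^d)^*$ is built from $\{0\}$ by forming $\ell_q$-sums and applying the operation $Y\mapsto\K\oplus_1Y$. The estimate passes to $\ell_q$-sums by Minkowski's inequality. For the other operation, let $y=(a,y')$ and $\rho=(\E\|\xi y'\|^q)^{1/q}$. Since $(s+t)^q\le t^q+2^q(st^{q-1}+s^q)$ for $s,t\ge0$,
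\[
\E\|\xi y\|^q\le(1-\delta)\rho^q+\delta(|a|+\rho)^q
\le(\rho+2^q\delta|a|)^q+(2\delta^{1/q}|a|)^q .
\]
Insert the inductive bound on $\rho$ and apply the triangle inequality in $\ell_q^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Define $T\colon L_p(\Omega;S_n^d)\to S_n^d$ and $R\colon S_n^d\to L_p(\Omega;S_n^d)$ by
\[
(Tf)_v=\delta^{-1/q}\E(\xi_vf_v),\qquad Ra=\delta^{-1/p}\xi a .
\]
H\"older's inequality gives $|(Tf)_v|^p\le\E|f_v|^p$, so $\|T\|\le1$. Also $TR=I$, $\|R\|\le\delta^{-1/p}$ and $\|Re_v\|=1$. As $T^*y=\delta^{-1/q}\xi y$, we have two estimates:
\begin{equation}\label{adjoint}
\|T^*y\|\le2\|y\|_q+2^q\delta^{1/p}\|y\|,\qquad\|T^*y\|\le\|y\|\le n\|y\|_q .
\end{equation}
The first is Lemma~\ref{rosenthal}, and the second follows by splitting $y$ into levels.

Let $\delta_m=1/(m+1)!$, and choose $1=n_0<n_1<\cdots$ so that $\delta_m^{-1/p}n_{m-1}n_m^{-\alpha}\to0$. Let $T_m\colon F_m\to E_m$ and $R_m$ be the above operators for the parameters $n_m,\delta_m$. Each $F_m$ is a finite $\ell_p$-sum of copies of $E_m=S_{n_m}^d$, so $E,F\prec Z_{d+1}$.

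Put $\phi_m(D)=\tau(DR_m)$ for $D\colon F_m\to E_m$. Then $\phi_m(T_m)=1$, and $\|\phi_m\|\le1$ because $\|R_me_v\|=1$. Take operators as in Definition~\ref{indep}. Lemma~\ref{decouple} gives
\[
|\phi_m(B_0A_0)|\le CK^2\delta_m^{-1/p}n_m^{-\alpha}.
\]
Using the first estimate in \eqref{adjoint} for the summands after the $m^{\text{th}}$, and the second for those before it, we obtain
\[
\|T_{\N\setminus\{m\}}^*y\|\le2n_{m-1}\|y\|_q+2^q\delta_{m+1}^{1/p}\|y\|\qquad(y\in E^*).
\]
Since $\|y\|_q\le\|y\|$ on $E^*$, it follows from \eqref{trace} and \eqref{type} that
\[
|\phi_m(B_jT_{\N\setminus\{m\}}A_j)|\le CK^2\delta_m^{-1/p}\bigl(n_{m-1}n_m^{-\alpha}+\delta_{m+1}^{1/p}\bigr).
\]
Both bounds tend to $0$ as $m\to\infty$, which proves \eqref{far}.
\end{proof}

\section{Proof of Theorem~\ref{thm2}: the third interval}

Gonz\'alez, Saksman and Tylli \cite{gst} identified the weak Calkin algebra of $\ell_2(J_2)$ with the regular operators on $\ell_2$. This suggests using matrices of regular norm one and small operator norm.

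For an $r\times r$ matrix $W$, let $\|W\|_p$ be its norm on $\ell_p^r$, and let $W\otimes I_X$ be the operator that it induces on $\ell_p^r(X)$. Let $W_k$ be the $k$-fold Kronecker power of $\frac12\bigl(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\bigr)$. Its entries are $\pm2^{-k}$, so $W_k\otimes I_X$ is a contraction for every $X$. On the other hand, $\|W_k\|_2=2^{-k/2}$, so $\|W_k\|_p\to0$ by interpolation.

\begin{lemma}\label{key}
Given $k,K\in\N$, there is $k'>k$ with the following property. For each $K'\in\N$, there is $N\in\N$ such that, on $X_N=\ell_p^{2^k}(J_p^{(N)})$,
\[
\Bigl\|W_k\otimes I-B_0A_0-\sum_{j=1}^KB_j(W_{k'}\otimes I_{J_p})A_j\Bigr\|\ge\frac14
\]
whenever $A_0\colon X_N\to H_p$ and $B_0\colon H_p\to X_N$ have norm at most $K'$, and the operators $A_j,B_j$ $(j\ge1)$ between $X_N$ and $\ell_p^{2^{k'}}(J_p)$ have norm at most $K$.
\end{lemma}

We deduce the theorem first, and then prove the lemma.

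\begin{proof}[Completion of the proof of Theorem~\ref{thm2}]
Choose $C_0\in\N$ so that the identity on $J_p^{(\infty)}$ factors through $J_p$ with both factors of norm at most $C_0$. We shall take
\[
E_m=F_m=\ell_p^{2^{k_m}}(J_p^{(N_m)}),\qquad T_m=W_{k_m}\otimes I,
\]
so that $E=F\prec J_p^{(\infty)}$.

Start with $k_1=1$. Given $k_1,\dots,k_m$ and $N_1,\dots,N_{m-1}$, apply Lemma~\ref{key} with $k=k_m$ and $K=C_0m$, and put $k_{m+1}=k'$. The finite-rank operator $\bigoplus_{l<m}T_l$ factors through $H_p$, and $\ell_p^{m+1}(H_p)\prec H_p$. Hence there is $K'$, depending only on the choices already made, such that every operator
\[
B_0A_0+\sum_{j=1}^mB_jT_{\{1,\dots,m-1\}}A_j
\]
factors through $H_p$ with both factors of norm at most $K'$. Here $A_j,B_j$ are as in Definition~\ref{indep}, with $Z=H_p$ and norms at most $m$. Let $N_m$ be the integer that Lemma~\ref{key} provides for this $K'$.

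For $l>m$ we have $W_{k_l}=W_{k_{m+1}}\otimes W_{k_l-k_{m+1}}$. Thus $T_{\{l:l>m\}}$ factors contractively through $W_{k_{m+1}}\otimes I_X$, where $X$ is a $1$-complemented subspace of $J_p^{(\infty)}$. It therefore factors through $W_{k_{m+1}}\otimes I_{J_p}$ with both factors of norm at most $C_0$. By the choice of $N_m$, \eqref{far} holds whenever $m\ge K$. So $(T_m)$ is independent over $H_p$, and Lemma~\ref{criterion} covers the third interval.

A separable Banach space has at most $\mathfrak c$ operators, hence at most $2^{\mathfrak c}$ ideals of operators. This gives the count for $J_p$. For $G_p$, apply Lemma~\ref{criterion} with $X=Y=G_p$ and Proposition~\ref{lower} with $d=1$. Since $G_p$ is reflexive, taking adjoints gives the count for $G_p^*$.
\end{proof}

It remains to prove Lemma~\ref{key}. From now on, limits in integer variables are taken along a fixed free ultrafilter on $\N$. An iterated limit in several such variables is again a limit along an ultrafilter. For a bounded family $(u_{t,N})$ in $J_p$, put
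\[
\sigma(u_{t,N})=\lim_s\lim_t\lim_Nu_{t,N}(s)-\lim_t\lim_s\lim_Nu_{t,N}(s).
\]
This is linear in the family. We show that it vanishes on families which pass through $H_p$, and that it is small on those which pass through $W\otimes I$ with $\|W\|_p$ small.

\begin{lemma}\label{double}
Let $Z$ be $H_p$ or $\ell_\infty$, and let $\lim_\gamma$ be the limit along any ultrafilter. For bounded families $(B_\gamma)$ in $\B(Z,J_p)$ and $(z_{t,\gamma})$ in $Z$,
\[
\lim_s\lim_t\lim_\gamma(B_\gamma z_{t,\gamma})(s)=\lim_t\lim_s\lim_\gamma(B_\gamma z_{t,\gamma})(s).
\]
\end{lemma}

\begin{proof}
Positive elements of the Banach lattice $Z^*$ satisfy $\|y+y'\|^q\ge\|y\|^q+\|y'\|^q$. Indeed, this holds in $L_1$-spaces and passes to $\ell_1$- and $\ell_q$-sums. It also passes to the ultrapower $Y$ of $Z^*$, so norm-bounded increasing sequences in $Y$ converge. A Banach lattice with this property is weakly sequentially complete \cite[Theorem~1.c.4]{lt}.

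The coordinate functionals $(e_s^*)$ are weakly Cauchy in $J_p^*$, because
\[
\Bigl\|\sum_{j=1}^l\theta_j(e_{s_{2j}}^*-e_{s_{2j-1}}^*)\Bigr\|\le l^{1/q}\qquad(s_1<\dots<s_{2l},\ |\theta_j|=1).
\]
Hence their images $y_s=(B_\gamma^*e_s^*)_\gamma$ converge weakly to some $y\in Y$. Each $(z_{t,\gamma})_\gamma$ defines a functional $z_t\in Y^*$. If $z$ is the weak$^*$ limit of $(z_t)$ along our ultrafilter, then both iterated limits equal $z(y)$.
\end{proof}

It is convenient to pass to a continuous variable. Let $V_p$ be the space of continuous functions on $[0,1]$ which vanish at $0$ and have finite $p$-variation. Placing the value $x(n)$ at $2^{-n}$ and interpolating linearly identifies $J_p$ with a $1$-complemented subspace of $V_p$.

A \emph{measure} will mean a finite, positive, atomless Borel measure on $[0,1]$. Put
\[
\Cc(\mu)=\{f\in V_p:|\Delta_If|^p\le\mu(I)\text{ for all intervals }I\}.
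\]
We use two known facts.
\begin{enumerate}
\item[(F1)] Each $f\in V_p$ belongs to $\Cc(\mu)$ for a measure $\mu$ of mass $\|f\|^p$. Indeed, $a\mapsto\|f|_{[0,a]}\|^p$ is continuous \cite[Proposition~5.8]{fv}, and we take it as the distribution function.
\item[(F2)] For each $\mu$, there is an operator $R_\mu\colon\ell_\infty\to V_p$, of norm at most $C(p)\|\mu\|^{1/p}$, such that the image of the unit ball contains $\Cc(\mu)$. Indeed, for $\mu\ne0$, the members of $\Cc(\mu)$ are the functions $\|\mu\|^{1/p}g(\mu([0,\cdot\,])/\|\mu\|)$, where $g(0)=0$ and $g$ has $(1/p)$-H\"older constant at most one. By Ciesielski's theorem \cite{cie}, this H\"older space is isomorphic to $\ell_\infty$.
\end{enumerate}

The next lemma is a decomposition of Calder\'on--Zygmund type, based on Riesz's rising sun construction.

\begin{lemma}\label{sun}
Let $L=\ell^2$ for an integer $\ell\ge2$. Let $\mu_1,\dots,\mu_L$ be measures of mass at most one, and put $\nu_j=\sum_{i\ne j}\mu_i$. There are linear maps $P_j,P_j'\colon\operatorname{span}\Cc(\mu_j)\to V_p$ and families $\mathscr Q_j$ of disjoint intervals such that, whenever $f_j\in\Cc(\mu_j)$ for each $j$:
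\begin{enumerate}
\item[\rm(a)] $P_j'f_j\in3\Cc(\nu_j)$ and $f_j-P_jf_j\in4\Cc(\mu_j)$;
\item[\rm(b)] $\|(P_j-P_j')f_j\|\le2(\sum_{Q\in\mathscr Q_j}|\Delta_Qf_j|^p)^{1/p}$;
\item[\rm(c)] $\|\sum_j(f_j-P_jf_j)\|\le\eta_\ell L$, where $\eta_\ell=8(\ell^{-1/q}+(2/\ell)^{1/p})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\psi_j(a)=\mu_j([0,a])-\nu_j([0,a])$, and let
\[
\Gamma_j=\{a:\psi_j(a)=\min\nolimits_{[0,a]}\psi_j\},\qquad\Omega_j=[0,1]\setminus\Gamma_j .
\]
Then $\mu_j(I)\le\nu_j(I)$ if both end points of $I$ are in $\Gamma_j$. Let $\mathscr Q_j$ consist of the components $Q$ of $\Omega_j$ with both end points in $\Gamma_j$. These satisfy $\mu_j(Q)=\nu_j(Q)>0$. There may be one further component $(a,1]$, whose $\nu_j$-measure is less than its $\mu_j$-measure. So $\mu(\Omega_j)\le2$, where $\mu=\sum_i\mu_i$.

Let $P_jf$ and $P_j'f$ agree with $f$ on $\Gamma_j$, and let them equal $f(a)$ on the further component, if it exists. On each $Q\in\mathscr Q_j$, let them interpolate affinely in the variables $\mu_j([0,\cdot\,])$ and $\nu_j([0,\cdot\,])$, respectively.

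(a) If $I\subseteq\overline Q$ for some $Q\in\mathscr Q_j$, then
\[
|\Delta_IP_j'f_j|=|\Delta_Qf_j|\,\nu_j(I)/\nu_j(Q)\le\nu_j(I)^{1/p}.
\]
The same bound holds on the further component, and when the end points of $I$ are in $\Gamma_j$. Every interval splits into at most three pieces of these kinds, so $P_j'f_j\in3\Cc(\nu_j)$. Likewise $P_jf_j\in3\Cc(\mu_j)$.

(b) Put $h=(P_j-P_j')f_j$ and
\[
\lambda=\sum_{Q\in\mathscr Q_j}|\Delta_Qf_j|^p\,\frac{\mu|_Q}{\mu_j(Q)} .
\]
For $I\subseteq\overline Q$, the number $|\mu_j(I)-\nu_j(I)|/\mu_j(Q)$ is at most one, so $|\Delta_Ih|^p\le\lambda(I)$. Since $h$ vanishes off $\bigcup\mathscr Q_j$, every interval $I$ satisfies $|\Delta_Ih|\le2^{1/q}\lambda(I)^{1/p}$. As $\lambda$ has mass $2\sum_Q|\Delta_Qf_j|^p$, this proves (b).

(c) Let $O$ be the set of points which lie in more than $\ell$ of the sets $\Omega_j$. Then $\mu(O)\le2L/\ell$. For a closed interval $I$, let $I_j^-$ and $I_j^+$ be the components of $I\cap\Omega_j$ containing its left and right end points, or the empty set where there is no such component. The function $b_j=f_j-P_jf_j$ vanishes on $\Gamma_j$, so (a) gives
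\[
|\Delta_Ib_j|\le4\mu_j(I_j^-)^{1/p}+4\mu_j(I_j^+)^{1/p}.
\]
The sets $I_j^-$ are nested, so all but at most $\ell$ of them lie in $O$. The same is true of the sets $I_j^+$. H\"older's inequality now gives
\[
\sum_j|\Delta_Ib_j|\le8\bigl(\ell^{1/q}\mu(I)^{1/p}+L^{1/q}\mu(I\cap O)^{1/p}\bigr).
\]
Hence $\|\sum_jb_j\|\le8(\ell^{1/q}L^{1/p}+L^{1/q}(2L/\ell)^{1/p})=\eta_\ell L$.
\end{proof}

\begin{proposition}\label{symbol}
Let $W$ be an $r\times r$ matrix, let $(x_{t,N})$ lie in the unit ball of $\ell_p^r(V_p)$, and let $B_N\colon\ell_p^r(V_p)\to J_p$ be contractions. Then
\[
\bigl|\sigma\bigl(B_N(W\otimes I)x_{t,N}\bigr)\bigr|\le4\|W\|_p .
\]
In particular, the same holds with $J_p$ in place of $V_p$.
\end{proposition}

\begin{proof}
Write $\sigma_0=\sigma(B_N(W\otimes I)x_{t,N})$. By (F1), there is a measure $\mu_{t,N}$ of mass at most one such that all $r$ coordinates of $x_{t,N}$ belong to $\Cc(\mu_{t,N})$. Fix $L=\ell^2$. For each $\mathbf t=(t_1,\dots,t_L)$ and $N$, apply Lemma~\ref{sun} to the measures $\mu_j=\mu_{t_j,N}$. Working coordinatewise, split $x_j=x_{t_j,N}$ as $g_j+b_j+h_j$, where
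\[
g_j=P_j'x_j,\qquad b_j=x_j-P_jx_j,\qquad h_j=(P_j-P_j')x_j .
\]
These are bounded families indexed by $(\mathbf t,N)$. By linearity and Lemma~\ref{sun}(b),
\begin{equation}\label{jumps}
\|(W\otimes I)h_j\|\le2\Bigl(\sum_{Q\in\mathscr Q_j}\|W\Delta_Qx_j\|_p^p\Bigr)^{1/p}\le2\|W\|_p .
\end{equation}

For a bounded family $f=(f_{\mathbf t,N})$ in $\ell_p^r(V_p)$ and $0\le i\le L$, put
\[
\Lambda_i(f)=\lim_{t_1}\cdots\lim_{t_i}\lim_s\lim_{t_{i+1}}\cdots\lim_{t_L}\lim_N\bigl(B_N(W\otimes I)f_{\mathbf t,N}\bigr)(s).
\]
Then $\sigma_0=(\Lambda_{j-1}-\Lambda_j)(x_j)$ for each $j$.

Suppose that the coordinates of $f_{\mathbf t,N}$ lie in $4\Cc(\lambda)$, for measures $\lambda=\lambda_{\mathbf t,N}$ which have bounded mass and do not depend on $t_i$. We claim that $\Lambda_{i-1}(f)=\Lambda_i(f)$. To see this, fix $t_1,\dots,t_{i-1}$, lift $f$ by (F2), and apply Lemma~\ref{double} with $t=t_i$, $\gamma=(t_{i+1},\dots,t_L,N)$ and
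\[
B_\gamma=B_N(W\otimes I)(R_\lambda\oplus\dots\oplus R_\lambda).
\]
By Lemma~\ref{sun}(a), the claim applies to $g_j$ for $i=j$, and to $b_j$ for every $i\ne j$. Hence
\[
\Lambda_{j-1}(g_j)=\Lambda_j(g_j),\qquad\Lambda_{j-1}(b_j)=\Lambda_0(b_j),\qquad\Lambda_j(b_j)=\Lambda_L(b_j).
\]
Summing over $j$, we obtain
\[
L\sigma_0=(\Lambda_0-\Lambda_L)\Bigl(\sum_jb_j\Bigr)+\sum_j(\Lambda_{j-1}-\Lambda_j)(h_j).
\]
By Lemma~\ref{sun}(c) and \eqref{jumps}, $|\sigma_0|\le2\|W\otimes I\|r^{1/p}\eta_\ell+4\|W\|_p$. Now let $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Put $r=2^k$, and choose $k'>k$ with $4K^3\|W_{k'}\|_p<1/(2r)$. Suppose that the conclusion fails for some $K'$. Then, for every $N$, there is an operator $D_N$ on $X_N$ of the form displayed in the lemma with $\|D_N\|<1/4$. Let $D_N^{ij}\in\B(J_p^{(N)})$ be its matrix entries. Put $w_t=e_0+\dots+e_t$ and
\[
\chi_{ij}=\sigma\bigl(D_N^{ij}w_{\min\{t,N\}}\bigr).
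\]
The term $W_k\otimes I$ contributes $\pm1/r$ to $\chi_{ij}$. The term which factors through $H_p$ contributes $0$, by Lemma~\ref{double}. The remaining terms contribute at most $4K^3\|W_{k'}\|_p$ in modulus, by Proposition~\ref{symbol}. Therefore
\begin{equation}\label{large}
\sum_{i,j}|\chi_{ij}|>r/2 .
\end{equation}

We obtain the opposite inequality by adapting the idea of \cite{gst}. Theorem~\ref{thm1} gives $L\in\N$, $U\colon\ell_\infty^r\to J_p^{(L)}$ and $V\colon J_p^{(L)}\to\ell_\infty^r$ with $VU=I$, $\|U\|\le2$ and $\|V\|\le1$. For $t_0<\dots<t_L\le N$ and $s_0<\dots<s_{L+1}$, define an isometry $\iota\colon J_p^{(L)}\to J_p^{(N)}$ and a contraction $\pi\colon J_p\to J_p^{(L)}$ by
\[
\iota w_l=w_{t_l},\qquad(\pi x)(l)=x(s_l)-x(s_{L+1})\qquad(0\le l\le L).
\]
Under the iterated limit
\[
\lim_{s_0}\lim_{t_0}\lim_{s_1}\lim_{t_1}\cdots\lim_{s_L}\lim_{t_L}\lim_{s_{L+1}}\lim_N,
\]
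the number $(\pi D_N^{ij}\iota w_{l'})(l)$ tends to $\chi_{ij}$ if $l\le l'$, and to $0$ if $l>l'$. Thus $\pi D_N^{ij}\iota$ tends to $\chi_{ij}I$. It follows that $\chi\otimes I$ has norm at most $1/4$ on $\ell_p^r(J_p^{(L)})$.

Choose unimodular scalars $\theta_{ij}$ with $\theta_{ij}\chi_{ij}=|\chi_{ij}|$, and put $u_j=U(\theta_{ij})_{i=1}^r$ and $u_i^*=V^*e_i^*$. Then $\langle u_j,u_i^*\rangle=\theta_{ij}$, so
\[
\sum_{i,j}|\chi_{ij}|=\bigl\langle(\chi\otimes I)(u_j)_j,(u_i^*)_i\bigr\rangle\le\tfrac14\cdot2r^{1/p}\cdot r^{1/q}=r/2 .
\]
This contradicts \eqref{large}.
\end{proof}

\begin{remark}
Our results do not decide whether $J_p$ has infinitely many pairwise non-isomorphic, infinite-dimensional complemented subspaces. They give the five listed in \eqref{chain}.
\end{remark}

\end{document}
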